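# The implicit function theorem over acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Myasnikov proved an implicit function theorem for regular quadratic equations and regular NTQ systems over free groups. We prove it over acylindrically hyperbolic groups. The group may have torsion and need not be finitely generated or equationally Noetherian, and the coefficients may be elliptic. For hyperbolic groups with torsion, our regularity condition is both necessary and sufficient. The proof uses neither the Makanin–Razborov process nor the Rips machine.

## 1. Introduction

### 1.1. The problem and previous results

Write $g^h=h^{-1}gh$ and $[x,y]=x^{-1}x^y$. A *standard quadratic word* over a group $G$ is
$$S=\prod_{i=1}^n[x_i,y_i]\prod_{j=1}^m c_j^{z_j}\qquad\text{or}\qquad S=\prod_{i=1}^n x_i^2\prod_{j=1}^m c_j^{z_j},$$
with the convention $z_m=1$. **Throughout, the coefficients $c_j\in G$ have infinite order.**

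Let $X$ be the tuple of variables, and put $G_S=(G*F(X))/\langle\langle S\rangle\rangle$. If $S=1$ has a solution in $G$, then $G\le G_S$, and the solutions are the retractions $G_S\to G$. The *implicit function theorem holds for $S$* if, for every existential formula $\psi(X)$ with parameters in $G$,
$$G\models\forall X\,\big(S(X)=1\to\psi(X)\big)\quad\Longrightarrow\quad G_S\models\psi(X).\tag{IFT}$$
The witnesses for $\psi$ can then be written as words in $X$ and constants. They are called formal solutions.

The best previous results that I know are these.

* **Free groups.** Merzlyakov [Me] treated the empty equation. Kharlampovich and Myasnikov [KM2, Theorems 9 and 11] proved (IFT) for regular quadratic equations and regular NTQ systems. Sela [S1] proved the corresponding theorem for towers.
* **Torsion-free hyperbolic groups.** The theorem is due to Sela [S2] and Kharlampovich–Myasnikov [KM3]; see also [GLS]. Sela [S3] also treated free products.
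* **Hyperbolic groups with torsion.** Heil [H] obtains formal solutions in certain enlargements of the tower, called closures. He proves that these closures cover all solutions only in the torsion-free case.
* **Acylindrically hyperbolic groups.** André and Fruchter [AF] proved the theorem for the *empty* equation, allowing a finite normal subgroup. They deduced that $G$ and $G*\mathbb Z$ have the same $\forall\exists$-theory when $G$ has no nontrivial finite normal subgroup. See [KS] for a recent application.

### 1.2. New results

Call $c\in G$ *loxodromic* if it is loxodromic for some acylindrical action of $G$ on a hyperbolic space. It then lies in a unique maximal virtually cyclic subgroup $E(c)$, the commensurator of $\langle c\rangle$ [DGO, Lemma 6.5 and Corollary 6.6]. If $E(c)$ is cyclic, it is malnormal.

A loxodromic element $c$ is *admissible* if $E(c)$ is cyclic and either $c$ is not a square or $G$ has no involution. In a torsion-free group every loxodromic element is admissible.

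Write $S=r_1\cdots r_k$, where each commutator contributes the two factors $x_i^{-1}$ and $x_i^{y_i}$, and each $x_i^2$ or $c_j^{z_j}$ is one factor. The compact surface $\Sigma$ associated with $S$ has Euler characteristic $2-k$.

**Definition.** A solution $\rho$ of $S=1$ in $G$ is *regular* in either of the following cases.

1. $k\ge4$, every $\rho(r_i)$ has infinite order, and for some $j$ the element $\rho(r_1\cdots r_j)$ is admissible while neither $\rho\langle r_1,\dots,r_j\rangle$ nor $\rho\langle r_{j+1},\dots,r_k\rangle$ is abelian.
2. $S=[x,y]c_1$ and $\rho(x)$ is admissible.

We call $S$ *regular over $G$* if it has a regular solution.

**Theorem A.** *Let $\rho$ be a regular solution of $S=1$ in a group $G$. Given finitely many finite systems $T(X,Y)=1$ over $G$, there is a solution $\sigma\colon G_S\to G$ in the mapping class group orbit of $\rho$ with the following property. For each given $T$, every solution of $T(\sigma(X),Y)=1$ in $G$ is the image under $\sigma$ of a solution of $T(X,Y)=1$ in $G_S$.*

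*In particular, (IFT) holds for $S$.*

**Theorem B (towers).** *Let $G=G_0\le\dots\le G_l=\Gamma$. Suppose that for each $i$ one of the following holds:*

* *$G_{i+1}=(G_i)_{S_i}$, with $S_i$ regular over $G_i$;*
* *$G_{i+1}=G_i*\mathbb Z$, where $G_i$ is non-cyclic and contains an admissible element.*

*Let $\bar a$ be a tuple in $\Gamma$ and let $\psi$ be an existential formula over $G$. If $G\models\psi(\sigma\bar a)$ for every retraction $\sigma\colon\Gamma\to G$, then $\Gamma\models\psi(\bar a)$.*

*Moreover, these retractions discriminate $\Gamma$, and $G$ and $\Gamma$ satisfy the same $\forall\exists$-sentences with parameters in $G$.*

**Theorem C (sharpness).** *Let $G$ be a hyperbolic group, possibly with torsion. Suppose that $k\ge4$ or $S=[x,y]c_1$. Then (IFT) holds for $S$ if and only if $S$ is regular.*

Theorems A and B contain [KM2, Theorems 9 and 11]. Indeed, the groups occurring there are torsion-free hyperbolic, and an equation that is regular in their sense has $G_S$ discriminated by $G$ [KM1, KM2]. When $k\geq4$, it therefore has a solution killing none of the $r_i$, nor $[r_1,r_2]$, nor $[r_3,r_4]$. Such a solution is regular in our sense. For $[x,y]c_1$, every solution is regular.

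Here are two families of new cases.

* The equation $[x,y]=[a,b]$ over any torsion-free group, where $a$ is loxodromic and $[a,b]\ne1$.
* Every orientable equation of sufficiently large genus with $c_1\cdots c_m\in[G,G]$, over any acylindrically hyperbolic group with no nontrivial finite normal subgroup (Proposition 7.2). Examples of such groups are mapping class groups of closed orientable surfaces of genus at least $3$, and $\mathrm{Out}(F_n)$ for $n\ge3$.

Example 7.1 shows that in the presence of torsion a non-commutative solution is not enough. We do not treat coefficients of finite order or towers with abelian levels.

### 1.3. Method and credit

We construct set-theoretic sections of a retraction that are multiplicative on a prescribed finite set. This is done in two steps.

1. We lift from $G$ to an extension of a centralizer. Here the projections of Bestvina, Bromberg, Fujiwara and Sisto [BBFS] play the role of the canonical representatives of Rips and Sela [RS].
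2. In the resulting Bass–Serre tree, we modify the long segments that follow a pseudo-Anosov lamination.

Inserting letters at marked subwords is Merzlyakov's idea. Realizing Dehn twists in extensions of centralizers comes from [KM1, KM2]. Test sequences converging to a filling lamination come from [S1].

## 2. Split retractions

Let $\sigma\colon\Gamma\to G$ be a retraction, let $A\subset\Gamma$ be finite, and let $M\geq1$ be an integer. Call $\sigma$ *$(A,M)$-split* if, for every set $B$ with $\sigma(A)\subset B\subset G$ and $|B|\le M$, there is a map $s\colon B\to\Gamma$ such that
$$\sigma s=\mathrm{id}_B,\qquad s\sigma|_A=\mathrm{id}_A,\qquad s(gh)=s(g)s(h)\ \text{ whenever } g,h,gh\in B.$$
Call $\Gamma$ *smooth over $G$* if an $(A,M)$-split retraction exists for all $A$ and $M$.

**Lemma 2.1.**

1. *Let $A\subset\langle A_0\rangle$, with $A$ and $A_0$ finite. For each $M$ there is $M'$ such that every $(A_0,M')$-split retraction is $(A,M)$-split.*
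2. *Given finitely many finite systems of equations over $\Gamma$, there are $A$ and $M$ with the following property. If $\sigma$ is $(A,M)$-split, then every solution in $G$ of the $\sigma$-image of one of the systems lifts along $\sigma$ to a solution in $\Gamma$.*
3. *If $\sigma\colon\Gamma\to H$ is $(A,M)$-split and $\tau\colon H\to G$ is $(\sigma A,M)$-split, then $\tau\sigma$ is $(A,M)$-split. Hence smoothness is transitive.*
4. *In (3), suppose that $\Gamma=H_S$, where $S$ is a possibly empty word over $G$, and that $A\subset G_S$. Then $\tau\sigma|_{G_S}$ is $(A,M)$-split.*

*Proof.* For (1), write the elements of $A$ as words in $A_0^{\pm1}$. Enlarge $B$ by the images of $1$, of $A_0^{\pm1}$, and of all prefixes of these words.

For (2), let $A$ be the set of coefficients. Let $B$ contain $1$, the set $\sigma(A)^{\pm1}$, the entries of the solution and their inverses, and the values of all prefixes of the equations.

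For (3), compose the two sections. For (4), compose further with the retraction $H_S\to G_S$ induced by $\tau$, through which $\tau\sigma$ factors. ∎

**Lemma 2.2.** *If $\Gamma$ is smooth over $G$, then all conclusions of Theorem B hold.*

*Proof.* The quantifier-free part of $\psi$ is a disjunction of systems of equations and inequations. Apply Lemma 2.1(2) to the systems of equations. An inequation that holds after applying $\sigma$ also holds before. This proves the first assertion. It follows that $\forall\exists$-sentences pass from $G$ to $\Gamma$.

An $(A,|A|)$-split retraction is injective on $A$. This gives discrimination, and so $\forall\exists$-sentences also pass from $\Gamma$ to $G$. ∎

All our sections arise as follows. Let $G$ act on a set $V$ with base point $o$. Let $\Phi\colon V\times V\to\ker\sigma$ satisfy $\Phi(gv,gv')=g\Phi(v,v')g^{-1}$. Then
$$s(g)=\Phi(o,go)\,g\tag{1}$$
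is a section of $\sigma$. It satisfies $s(gh)=s(g)s(h)$ provided that
$$\Phi(v_1,v_2)\Phi(v_2,v_3)=\Phi(v_1,v_3)\tag{2}$$
for $(v_1,v_2,v_3)=(o,go,gho)$. The triples of this form with $g,h,gh\in B$ are the *triangles of $B$*. There are at most $|B|^2$ of them.

## 3. Lifting to an extension of a centralizer

Let $E=\langle e\rangle=E(c)$ be cyclic, where $c\in G$ is loxodromic. Put
$$H=\langle G,u\mid[u,e]=1\rangle,$$
and let $\tau_n\colon H\to G$ be the retraction with $\tau_n(u)=e^n$.

**Proposition 3.1.** *For every $M$ there is $\kappa\ge1$ such that, for every finite $A\subset\langle G,u^\kappa\rangle$, the retraction $\tau_n$ is $(A,M)$-split for all large $n$.*

### 3.1. Projections

Regard each left coset of $E$ as an ordered affine copy of $\mathbb Z$, so that $ge^i-ge^j=i-j$. Nearest-point projections between the orbits of these cosets satisfy the projection axioms of [BBF]; see [DGO, Theorems 4.42 and 6.8 and their proofs].

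By [BBFS, Theorem 4.1 and Lemma 4.13], there are therefore a constant $\theta>0$ and a $G$-equivariant family of nonempty sets $\mathrm{proj}_U(W)\subset U$ of diameter at most $\theta$, indexed by distinct cosets $U,W$, with the following properties. Write $d_U(W,W')=\operatorname{diam}(\mathrm{proj}_U(W)\cup\mathrm{proj}_U(W'))$.

* For fixed $W,W'$, only finitely many $U$ satisfy $d_U(W,W')>\theta$.
* If $d_U(W,W')>\theta$, then $\mathrm{proj}_W(W')=\mathrm{proj}_W(U)$.

For $h\in G$, put $p_U(h)=h$ if $h\in U$, and $p_U(h)=\min\mathrm{proj}_U(hE)$ otherwise. On a coset $W\ne U$ the map $p_U$ has a constant value, written $p_U(W)$. For $U\ne W$ and any $h\in G$,
$$|p_U(h)-p_U(W)|>\theta\quad\Longrightarrow\quad p_W(h)=p_W(U).\tag{3}$$
This is immediate if $h\in U\cup W$. Otherwise it follows from the second property.

Put $D_U(g,h)=p_U(h)-p_U(g)$. Let $L(g,h)$ be the finite set of cosets $U$ with $|D_U(g,h)|>2\theta$. For distinct $U,W\in L(g,h)$, write $U<W$ if
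$$p_U(W)=p_U(h)\quad\text{and}\quad p_W(U)=p_W(g).$$

The point $p_U(W)$ is more than $\theta$ from $p_U(g)$ or from $p_U(h)$. Applying (3) twice gives $U<W$ in the first case and $W<U$ in the second. So exactly one of these relations holds, and either displayed equality alone implies $U<W$.

Suppose $U<W<W'$. Then $|p_W(U)-p_W(W')|>\theta$, so (3) gives $p_{W'}(U)=p_{W'}(W)=p_{W'}(g)$, and hence $U<W'$. Thus $<$ is a total order. Exchanging $g$ and $h$ reverses it.

For a triple $g_1,g_2,g_3$, call $U$ *special* if it lies in some $L(g_i,g_j)$ and the three points $p_U(g_i)$ are distinct.

**Lemma 3.2.**

1. *The orders on $L(g_1,g_2)$ and $L(g_1,g_3)$ agree on their intersection.*
2. *Let $U,W\in L(g_1,g_2)$ be distinct, with $U\in L(g_1,g_3)$ and $W\in L(g_3,g_2)$. Then $U<W$ in $L(g_1,g_2)$.*
3. *A triple has at most six special cosets.*

*Proof.* (1) In both sets, $U<W$ is equivalent to $p_W(U)=p_W(g_1)$.

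(2) If $W<U$, then $p_U(W)=p_U(g_1)$, which is more than $\theta$ from $p_U(g_3)$. Hence $p_W(g_3)=p_W(U)=p_W(g_2)$. This contradicts $W\in L(g_3,g_2)$.

(3) Let $U'<U<U''$ in $L(g_1,g_2)$. The point $p_U(g_3)$ is more than $\theta$ from $p_U(U'')=p_U(g_2)$ or from $p_U(U')=p_U(g_1)$. In the first case $p_{U''}(g_3)=p_{U''}(U)=p_{U''}(g_1)$. In the second case $p_{U'}(g_3)=p_{U'}(U)=p_{U'}(g_2)$. So each side carries at most two special cosets. ∎

### 3.2. Proof of Proposition 3.1

Put $N=18M^2$ and $\kappa=(4^N)!$. Let $n>4\theta$, and let $B\subset G$ have at most $M$ elements. We use (1) with $V=G$ and $o=1$.

**Rounding.** The special cosets of the triangles of $B$ give, up to sign, at most $N$ integers $D=D_U(g_i,g_j)$. By Dirichlet's simultaneous approximation theorem, there is an integer $\nu$ with $1\le\nu\le4^N$ such that each of the numbers $\nu D/(n\kappa)$ is within $1/4$ of an integer. Define $\lambda\colon\mathbb Z\to\mathbb Z$ by
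$$\lambda(D)=\frac{\kappa}{\nu}\,\operatorname{round}\Big(\frac{\nu D}{n\kappa}\Big),$$
rounding ties towards zero. The function $\lambda$ is odd and vanishes for $|D|\le n/2$.

For every triangle of $B$ and every coset $U$,
$$\lambda(D_U(g_1,g_2))+\lambda(D_U(g_2,g_3))=\lambda(D_U(g_1,g_3)).\tag{4}$$
If $U$ is special, this holds because the three rounding errors total at most $3/4$. Otherwise, either all three terms vanish or two of the points $p_U(g_i)$ coincide.

**The cocycle.** For $U=gE$, put $w_U=g(ue^{-n})g^{-1}\in\ker\tau_n$. This does not depend on the choice of $g$. Define the ordered product
$$\Phi(g,h)=\prod_{U\in L(g,h)}w_U^{\lambda(D_U(g,h))}.$$

Fix a triangle of $B$. By (4), each coset has nonzero exponent on zero, two or three sides. Say that it has type $i$ if these are exactly the two sides at $g_i$.

By Lemma 3.2(2), at most one coset $U_0$ has nonzero exponent on all three sides. The same lemma shows that, from $g_i$ to $g_j$, the cosets of type $i$ come first, then $U_0$, then those of type $j$. By Lemma 3.2(1) and (4), there are elements $\Phi_1,\Phi_2,\Phi_3$ with
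$$\Phi(g_i,g_j)=\Phi_i\,w_{U_0}^{\lambda(D_{U_0}(g_i,g_j))}\,\Phi_j^{-1},$$
where the middle factor may be absent. Now (4) gives (2).

**The set $A$.** Write $a\in A$ as $g_0u^{\kappa j_1}g_1\cdots u^{\kappa j_l}g_l$, with all $j_i\ne0$ and $g_1,\dots,g_{l-1}\notin E$. Put
$$\bar a=\tau_n(a),\qquad h_i=\tau_n(g_0u^{\kappa j_1}\cdots g_{i-1}),\qquad h_i'=h_ie^{n\kappa j_i},\qquad U_i=h_iE.$$
Below, the bounds $O(1)$ are independent of $n$, $B$ and $U$.

For fixed $g$, the numbers $D_U(h,hg)$ are bounded uniformly in $U$ and $h$. Also $D_U(h_i,h_i')=0$ for $U\ne U_i$. Hence $D_U(1,\bar a)=O(1)$ unless $U$ is one of the $U_i$.

Consecutive cosets $U_i$ are distinct, and
$$p_{U_i}(U_{i-1})=h_i+O(1),\qquad p_{U_i}(U_{i+1})=h_i'+O(1).$$
Start from $p_{U_1}(1)=h_1+O(1)$. For large $n$, (3) gives inductively
$$p_{U_{i+1}}(1)=p_{U_{i+1}}(U_i)=h_{i+1}+O(1).$$
Symmetrically, $p_{U_i}(\bar a)=h_i'+O(1)$. Thus $D_{U_i}(1,\bar a)=n\kappa j_i+O(1)$, and $U_1<\dots<U_l$ in $L(1,\bar a)$.

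For large $n$, uniformly in $\nu\le\kappa$, the exponent of $w_{U_i}$ is therefore $\kappa j_i$, and all other exponents vanish. So
$$s(\bar a)=\Big(\prod_{i=1}^l h_iu^{\kappa j_i}e^{-n\kappa j_i}h_i^{-1}\Big)\bar a=a.\qquad∎$$

## 4. The tree of $H$, and free variables

Consider the Bass–Serre tree of $H=G*_E(E\times\langle u\rangle)$. Let $V=H/G$ be its set of vertices of type $G$, with base point $o$.

A *step* is an ordered pair of vertices of $V$ at distance two. Every step has the form $(ho,hu^jo)$ with $j\ne0$. Its *label* $j$ is well defined, as the exponent sum of $u$ shows. We regard geodesics between points of $V$ as sequences of steps and measure their length in steps. The reverse of a segment $J$ is written $\bar J$.

We use three facts.

* The stabilizer of $(o,u^jo)$ is $E$. Steps with a common midpoint have the same stabilizer.
* A segment of length two has trivial stabilizer, because $E$ is malnormal in $G$. In particular, the action is acylindrical [MO, Lemma 5.2].
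* A triangle $v_1,v_2,v_3$ in $V$ has three *legs* $L_i$, directed from its centre towards $v_i$. Its *sides* are $[v_i,v_j]=\bar L_iC_{ij}L_j$, where $C_{ij}$ is empty or a single step.

The next proposition is the form of the theorem of [AF] that we need for towers.

**Proposition 4.1.** *If $G\ne E$, then $G*\langle x\rangle$ is smooth over $G$.*

*Proof.* By Lemma 2.1(1), we may assume $A\subset G\cup\{x\}$. Given $M$, take $\kappa$ from Proposition 3.1. Choose $g\in G\setminus E$, and put
$$\xi=\prod_{j=1}^{6M^2+2}(u^{\kappa j}g).$$
By Proposition 3.1 and Lemma 2.1(4), it suffices to show that the retraction $H*\langle x\rangle\to H$ sending $x$ to $\xi$ is $(A,M)$-split.

Let $J_j$ consist of the $j$-th and $(j+1)$-st steps of $[o,\xi o]$. Their labels show that the segments $J_j$ and $\bar J_j$ lie in pairwise distinct orbits.

Let $B\subset H$ have at most $M$ elements. Each side of a triangle has at most two subsegments of length two that are not contained in a leg. So for some $j$, every translate of $J_j$ or $\bar J_j$ in a side of a triangle of $B$ lies in a leg.

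Let $\Phi(v,v')$ be the ordered product with a factor $hx\xi^{-1}h^{-1}$ for each occurrence of $hJ_j$ in $[v,v']$, and the inverse factor for each occurrence of $h\bar J_j$. Then (2) holds on the triangles of $B$. The section (1) fixes $G$ and sends $\xi$ to $x$. ∎

## 5. Lifting along a lamination

### 5.1. Solutions and twists

Choose a base point on each boundary component of $\Sigma$, or one base point if $\Sigma$ is closed. Let $\Pi$ be the fundamental groupoid on these points, and let $\pi=\pi_1\Sigma$.

Glue $\Sigma$ to a space $K=K(G,1)$, attaching the base points to the base point of $K$ and the $j$-th boundary loop along $c_j$. The resulting space has fundamental group $G_S$.

Thus a solution in a group $G'\ge G$ is a homomorphism $\Pi\to G'$ sending the $j$-th boundary loop to $c_j$. Let $\iota\colon\Pi\to G_S$ be the tautological solution. Then $G$ and $\iota(\Pi)$ generate $G_S$.

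Let $\mathrm{Mod}(\Sigma)$ be the mapping class group relative to the boundary and base points. It acts on $\Pi$, and hence on $G_S$, fixing $G$. Call a solution $\rho\colon G_S\to G$ *good* if, for all $A$ and $M$, there is $\varphi\in\mathrm{Mod}(\Sigma)$ such that $\rho\varphi$ is $(A,M)$-split. Our aim is to show that regular solutions are good.

A *curve* will mean a two-sided simple closed curve $c$, missing the base points, such that each component of $\Sigma\setminus c$ has negative Euler characteristic.

Suppose that $\rho(c)$ is admissible. Write $E(\rho(c))=E=\langle e\rangle$ and $\rho(c)=e^d$, with $d>0$. Form $H$ as in §3, and put $t=u^\kappa$.

The *twisted solution* $\rho^t\colon H_S\to H$ evaluates a path as $\rho$ does, except that it inserts $t^{\pm1}$ at each crossing with $c$, according to the direction of crossing. Here all crossings are first moved to one chosen point of $c$. This is well defined because $t$ commutes with $\rho(c)$.

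We have $\rho^t(G_S)\subset\langle G,t\rangle$. If $d$ divides $n$, then $\tau_n\rho^t|_{G_S}$ is $\rho$ composed with a power of the Dehn twist about $c$. Proposition 3.1 and Lemma 2.1(4) therefore give the following.

**Lemma 5.1.** *Suppose that, for every $\kappa$, every $M$ and every finite $A\subset G_S$, there is $\varphi\in\mathrm{Mod}(\Sigma)$ such that $\rho^t\varphi$ is $(A,M)$-split. Then $\rho$ is good. In particular, $\rho$ is good if $\rho^t$ is good for every $\kappa$.*

The rest of this section proves the main step.

**Proposition 5.2.** *Suppose that $\chi(\Sigma)\le-2$ or that $\Sigma$ is a one-holed torus. Let $c$ be a curve such that $\rho(c)$ is loxodromic and $E(\rho(c))=\langle\rho(c)\rangle$. If $\rho$ is injective on the fundamental group of each component of $\Sigma\setminus c$, then $\rho$ is good.*

Fix $\kappa$ and put $\sigma=\rho^t$. We verify the hypothesis of Lemma 5.1.

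Let $\mathbf B$ be the set of lifts of the base points to the universal cover, and fix $b_0\in\mathbf B$. For $b\in\mathbf B$, let $\hat f(b)\in G_S$ be the value of $\iota$ on the path from $b_0$ to $b$. Put $f=\sigma\hat f$.

### 5.2. The dual tree of $c$

The vertices of the tree dual to $c$ are the complementary components of the lifts of $c$. By the definition of $\sigma$, there is a $\sigma\iota$-equivariant map from these vertices to $V$. It sends the component containing $b$ to $f(b)o$. It sends oriented edges to steps labelled $\pm\kappa$, according to the direction of crossing.

Since $E=\langle\rho(c)\rangle$, the stabilizer of an edge maps *onto* the stabilizer of its image step.

Distinct edges at a vertex have distinct stabilizers, and $\sigma\iota$ is injective on vertex stabilizers. Their image steps therefore have distinct midpoints. So the map takes geodesics to geodesics and is an embedding.

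The kernel of $\sigma\iota|_\pi$ then fixes every edge, so it is trivial. We identify $\pi$ with its image in $H$, and the dual tree with its image $\mathcal T$.

The group $\pi$ is transitive on the steps of $\mathcal T$ with a given label, and it contains their stabilizers in $H$. Hence:

**(T)** *If $h\in H$ carries a step of $\mathcal T$ to a step of $\mathcal T$, then $h\in\pi$.*

### 5.3. Legal segments

Give the interior of $\Sigma$ a complete hyperbolic metric of finite area in which $c$ is geodesic. For $b\in\mathbf B$, let $\bar b\in\partial\mathbb H^2$ be the corresponding cusp. If $\Sigma$ is closed, let $\bar b=b\in\mathbb H^2$.

We use the following standard facts [T, P, CB, MS].

* Under our hypothesis, $\Sigma$ carries a pseudo-Anosov map $\varphi$, whether or not $\Sigma$ is orientable. Let $\Lambda$ be one of its invariant measured geodesic laminations.
* The lamination $\Lambda$ is compact, and each half-leaf is dense in it. Its complementary regions are ideal polygons with at most one puncture. At most two leaves of its lift share an endpoint.
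* There is a continuous equivariant map $q$ from $\mathbb H^2$ to the dual $\mathbb R$-tree $\mathcal L$. The distance between $q(x)$ and $q(x')$ is the transverse measure of $[x,x']$. Complementary regions map to pairwise distinct points, and $q$ extends to the cusps.
* Point stabilizers in $\mathcal L$ are trivial, except at the images of cusps.

Write $q(b)$ for $q(\bar b)$. Replace $\varphi$ by a nonzero power so that it is represented in $\mathrm{Mod}(\Sigma)$ and a chosen lift contracts $\mathcal L$. If $\Sigma$ is closed, arrange that the base point lies in a complementary region and that $\varphi$ fixes both the point and the region. In all cases $q(\varphi b)=\varphi q(b)$.

The groupoid $\Pi$ is generated by the boundary loops and a finite set of paths $\alpha$, closed under inversion. We take these to be essential simple arcs if $\partial\Sigma\ne\emptyset$, and essential loops otherwise.

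For each $\alpha$, choose a lift with endpoints $b,b'$, using the reversed lift for $\alpha^{-1}$. Suppressing $\alpha$ from the notation, put
$$b_n=\varphi^nb,\qquad b_n'=\varphi^nb',\qquad I_n=[f(b_n)o,f(b_n')o]\subset\mathcal T.$$
Let $\gamma_n$ be the hyperbolic geodesic from $\bar b_n$ to $\bar b_n'$. The steps of $I_n$ correspond to the lifts of $c$ that $\gamma_n$ crosses. We have
$$0<\operatorname{diam}q(\gamma_n)\longrightarrow0.\tag{5}$$

Call a finite segment of $\mathcal T$ *legal* if, for infinitely many $n$, one of the segments $I_n$ contains a $\pi$-translate of it. A ray or line is legal if all its finite subsegments are. An end of $\mathcal T$ is legal if it is the end of a legal ray. Segments *converge to a ray* if their initial subsegments of each length eventually agree with that of the ray.

**Lemma 5.3.**

1. *We have $|I_n|\to\infty$. For each $R$, the subsegments of length $R$ of all the $I_n$ lie in finitely many $\pi$-orbits.*
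2. *There is an equivariant map $y$ from legal ends to $\mathcal L$ that takes the same value at both ends of each legal line.*
3. *Let $p_n\in\pi$, and suppose that $p_nI_n$ converges along a subsequence to a ray with end $\xi$. Then $\xi$ is legal, and $q(p_nb_n)=y(\xi)$ along a further subsequence.*

*Proof.* A *limit geodesic* is a limit $\gamma$ of translates of the $\gamma_n$, with $n\to\infty$, that all meet one compact set. By (5), $q(\gamma)$ is a point.

Call an end of $\gamma$ *terminal* if it is a point $\bar b$ at which the approximating geodesics also eventually end. By (5), at most one end is terminal.

We claim that a non-terminal end crosses infinitely many lifts of $c$. If there are cusps, choose horoballs so small that a simple complete geodesic entering one runs straight to its cusp. A non-terminal end is then an infinite ray outside these horoballs. If $\Sigma$ is closed, a non-terminal end is an infinite ray because $\mathbf B$ is discrete. In both cases the ray crosses no leaf, so it lies in a leaf or is asymptotic to one. Half-leaves are dense and $\Lambda$ crosses $c$, so the claim follows.

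(1) Every $\gamma_n$ has a translate meeting a fixed compact set. The claim therefore gives $|I_n|\to\infty$.

The arcs of the $\gamma_n$ between consecutive crossings avoid the horoballs. Their lengths are bounded, since otherwise some limit geodesic would have a non-terminal end without crossings. The lifts of $c$ form a locally finite family and $c$ is compact, so the finiteness statement follows.

(2) Given a legal ray or line, take translates of geodesics $\gamma_n$, with $n\to\infty$, that cross longer and longer portions of it. Distinct lifts of $c$ have no common endpoint, and consecutive crossings are a bounded distance apart. So these translates meet one compact set. Some limit geodesic $\gamma$ then crosses all the lifts belonging to the ray or line.

For a legal ray with end $\xi$, put $y(\xi)=q(\gamma)$. Two choices of $\gamma$ for the same $\xi$ cross a common infinite nested sequence of lifts, so they share an endpoint. If their images under $q$ differed, infinitely many leaves would separate them, and all these leaves would have that endpoint. This is impossible, so $y$ is well defined. It is clearly equivariant. For a legal line, one geodesic $\gamma$ serves for both ends.

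(3) The ray is legal by definition. As in (2), a subsequence of the $p_n\gamma_n$ converges to a geodesic $\gamma$ with $q(\gamma)=y(\xi)$. This geodesic crosses no lift before the first lift of the ray, so its backward end is terminal. ∎

### 5.4. Frames

Let $\mathcal N=\ker\sigma\le H_S$. The group $\pi\le H$ acts on the set $\mathcal N$ by $p\cdot z=\iota(p)\,z\,p^{-1}$. The map
$$\eta(b)=\hat f(b)f(b)^{-1}$$
from $\mathbf B$ to $\mathcal N$ is equivariant.

The homomorphisms $\iota$ and $\sigma\iota$ agree on the boundary loops. So $\eta(b)$ depends only on $\bar b$, and hence only on $q(b)$. Since $\pi$ acts freely on $\mathcal L\setminus q(\mathbf B)$, we can extend $\eta$ to an equivariant map $\mathcal L\to\mathcal N$. For a legal end $\xi$, put $\eta(\xi)=\eta(y(\xi))$.

### 5.5. Proof of Proposition 5.2

By Lemma 2.1(1), we may assume that $A$ consists of the elements $\iota(\alpha)$ and finitely many elements of $G$. Note that $\sigma\varphi^n$ is $(A,M)$-split if and only if $\sigma$ is $(\varphi^nA,M)$-split.

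Suppose that this fails for every $n$, and let $B_n\subset H$ witness the failure. We pass to subsequences freely. In particular, we assume that the number of triangles of $B_n$ is constant. We number them, and regard each triangle, leg and side as a sequence indexed by $n$. We will construct a single section that works for all large $n$.

Call a segment in $V$ legal if it is an $H$-translate of a legal segment of $\mathcal T$. By (T), this agrees with the earlier definition on $\mathcal T$. Call a segment *$R$-legal* if all its subsegments of length at most $R$ are legal. For $R\ge3$ we have the following.

* An $R$-legal segment of positive length lies in a unique translate of $\mathcal T$, by (T).
* Only finitely many $R$-legal segments of a given length contain a given segment of length two. This follows from Lemma 5.3(1) and the triviality of stabilizers.
* Consequently, $R$-legal segments whose lengths tend to infinity have translates in $\mathcal T$ that converge, along a subsequence, to a ray.

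**Step 1: choosing $R$.** Call a leg *live* if, for each $R$, its initial segment of length $R$ exists and is legal for all large $n$.

Call a side $\bar LCL'$ *live* if both its legs are live and, for each $R$, the subsegment formed by $C$ and the first $R$ steps of both legs is legal for all large $n$.

There are finitely many legs and sides. Treating them one at a time, we can pass to a subsequence and fix $R\ge3$ so that the following hold for all $n$.

* A leg that is not live has no legal initial segment of length $R$.
* A side that is not live, but has two live legs, contains an illegal subsegment of length at most $R$ formed by $C$ and initial segments of its legs.

**Step 2: pieces.** A *piece* of a segment is a maximal $R$-legal subsegment of positive length. Pieces may overlap, but none contains another, so they are linearly ordered. Two pieces sharing $R$ steps coincide. For a live leg $L$, let $P(L)$ be its initial piece. Its length tends to infinity.

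We compare the pieces of length at least $2R$ in a side $\bar LCL'$ with those in its legs. Pieces that contain neither $C$ nor the first step of a leg are the same in the side as in the legs.

Any other piece of the side of length at least $2R$ contains the first $R$ steps of a leg. That leg is live, and the piece meets it exactly in its initial piece. If the piece contains the first $R$ steps of both legs, then the side is live. Also, a piece of a non-live leg that contains its first step has length less than $R$.

So, for large $n$, the only differences between the side and its legs are the following.

* **(i)** If the side is live, then $P(L)$ and $P(L')$ merge into the single piece $\overline{P(L)}\,C\,P(L')$.
* **(ii)** If the side is not live, then the initial piece $P$ of each live leg is replaced by a piece $P^+$. It is obtained by prolonging $P$ by at most $R$ steps at its central end. We orient $P^+$ like $P$.

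**Step 3: finitely many rays.** For each live leg, choose $h_n\in H$ so that $h_n^{-1}P\subset\mathcal T$ converges to a ray. This ray is legal. After passing to a subsequence, we also have the following.

* In case (ii), $h_n^{-1}P^+$ converges to a ray with the same end.
* In case (i), with $h_n$ chosen for $L$, the segments $h_n^{-1}P(L)$ and $h_n^{-1}P(L')$ converge to rays whose ends are the two ends of a legal line.
* For each $\alpha$, there are $p_n\in\pi$ such that $p_nI_n$ converges to a ray whose end $\xi$ satisfies $y(\xi)=q(p_nb_n)$.

Let $\mathcal R$ be the finite set of all these rays. Each has a legal end.

For two rays in $\mathcal R$, at most one element of $\pi$ matches their first two steps. So we can choose $D\ge2R$ such that any element of $\pi$ matching their first $D$ steps matches the whole rays.

The group $\pi$ acts freely on the segments of length $D$ in $\mathcal T$. Hence there is an equivariant map $\eta_D$ from these segments to $\mathcal N$ such that
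$$\eta_D(\text{initial segment of }r)=\eta(\text{end of }r)\qquad\text{for all }r\in\mathcal R.$$
For a longer segment $J$, let $\eta_D(J)$ be the value on its first $D$ steps.

**Step 4: the cocycle.** For $h\in H$ and a segment $J\subset\mathcal T$ of length at least $D$, put
$$w(hJ)=h\,\eta_D(J)^{-1}\eta_D(\bar J)\,h^{-1}\in\mathcal N.$$
This is well defined by (T) and the equivariance of $\eta_D$. Reversing the segment inverts $w$.

Let $\Phi(v,v')$ be the ordered product of $w(P)$ over the pieces $P$ of $[v,v']$ of length at least $D$. The map $\Phi$ is equivariant and does not depend on $n$.

Let $n$ be large. In case (ii), we have $\eta_D(h_n^{-1}P^+)=\eta_D(h_n^{-1}P)$. The two segments also have the same last $D$ steps. So $w(P^+)=w(P)$.

In case (i), Lemma 5.3(2) gives $\eta_D(h_n^{-1}P(L))=\eta_D(h_n^{-1}P(L'))$. So
$$w\big(\overline{P(L)}\,C\,P(L')\big)=w(P(L))^{-1}\,w(P(L')).$$

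Thus $\Phi(\bar LCL')=\Phi(L)^{-1}\Phi(L')$ for every side. Therefore (2) holds on all triangles of $B_n$.

**Step 5: the set $\varphi^nA$.** The section (1) fixes $G$, because $G$ fixes $o$.

By Lemma 5.3(1), for large $n$ the segment $I_n$ is $R$-legal and has length at least $D$. Step 3, applied to $\alpha$ and to $\alpha^{-1}$, gives $\eta_D(I_n)=\eta(b_n)$ and $\eta_D(\bar I_n)=\eta(b_n')$.

Put $g=\sigma\varphi^n\iota(\alpha)=f(b_n)^{-1}f(b_n')$. Then $[o,go]=f(b_n)^{-1}I_n$, and so
$$s(g)=f(b_n)^{-1}\eta(b_n)^{-1}\eta(b_n')f(b_n')=\hat f(b_n)^{-1}\hat f(b_n')=\varphi^n\iota(\alpha).$$

For large $n$, the restriction of $s$ to $B_n$ therefore has all the required properties. This contradicts the choice of $B_n$. ∎

## 6. Regular solutions are good

It remains to reduce to the hypotheses of Proposition 5.2.

**Lemma 6.1.** *Suppose that $\chi(\Sigma)<0$. Then $\pi$ embeds in $G_S$, and $\langle c\rangle$ is malnormal in $G_S$ for every curve $c$. If $\Sigma$ is planar, then $c$ is loxodromic in $G_S$ and $E(c)=\langle c\rangle$.*

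*Proof.* The group $G_S$ is the fundamental group of a graph of groups with vertex groups $G$ and $\pi$. Its edge groups are the boundary subgroups. If $\Sigma$ is closed, there is a single trivial edge group.

A nontrivial power of $c$ fixes only one vertex of the Bass–Serre tree, and that vertex has stabilizer $\pi$. Since $\langle c\rangle$ is malnormal in $\pi$, it is malnormal in $G_S$.

If $\Sigma$ is planar, choose a curve $c'$ crossing $c$ essentially. Refine the splitting along $c'$, and collapse all other edges. The action on the resulting tree is acylindrical, because $\langle c'\rangle$ is malnormal. The element $c$ is hyperbolic in this tree. ∎

Represent a solution $\rho$ by a map $\Sigma\to K$. Its restriction to a connected subsurface $\Sigma'$ is a solution $\rho|_{\Sigma'}$ of a standard quadratic equation $S'=1$. The coefficients of $S'$ are the images of the boundary loops of $\Sigma'$.

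**Lemma 6.2.** *Let $\Sigma'$ be a connected planar subsurface in the interior of $\Sigma$. Suppose that:*

* *$\Sigma'$ has at least four boundary components, and their images under $\rho$ have infinite order;*
* *$\rho$ is injective on the fundamental group of each component of $\Sigma\setminus\Sigma'$;*
* *$\rho|_{\Sigma'}$ is good.*

*Then $\rho$ is good.*

*Proof.* We may assume that $\Sigma'$ misses the base points. Put $G'=G_{S'}=\pi_1(K\cup\Sigma')$. Map $\Sigma$ to $K\cup\Sigma'$ by the identity on $\Sigma'$ and by $\rho$ elsewhere. This gives a solution $\rho'$ of $S=1$ in $G'$.

Decompose $\pi$ and $G'$ along $\partial\Sigma'$. The map $\rho'$ is bijective on edges and edge groups, and it is injective on vertex groups. It therefore takes reduced words to reduced words, so it is injective on $\pi$.

No complementary component is a disc. Hence $\chi(\Sigma)\le-2$, and a curve of $\Sigma'$ is also a curve of $\Sigma$. Lemma 6.1 and Proposition 5.2 now show that $\rho'$ is good over $G'$.

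Given $A\subset G_S$ and $M$, choose $\varphi$ so that $\rho'\varphi$ is $(A,M)$-split. Then choose $\varphi'\in\mathrm{Mod}(\Sigma')$ so that $\tau=\rho|_{\Sigma'}\circ\varphi'$ is $(\rho'\varphi A,M)$-split. Extend $\varphi'$ to $\Sigma$ by the identity. By Lemma 2.1(4), the solution $\tau\rho'\varphi|_{G_S}=\rho\varphi'\varphi$ is $(A,M)$-split. ∎

In the next two proofs, $E=\langle e\rangle$ is malnormal in $G$. Hence, if $g\in G\setminus E$ has infinite order, no nontrivial power of $g$ lies in $E$.

**Lemma 6.3.** *A regular solution of $[x,y]c_1=1$ is good.*

*Proof.* Put $a=\rho(x)$, $b=\rho(y)$, $z=[a,b]$ and $E=E(a)$. Since $z\ne1$, we have $b\notin E$. By malnormality, neither $z=a^{-1}a^b$ nor $bzb^{-1}=ba^{-1}b^{-1}a$ lies in $E$.

Twisting along $x$ sends $y$ to $h=tb$. This element translates its axis by one step, and all steps of the oriented axis have label $\kappa$. No element can reverse the axis, since reversal changes the signs of labels. The pointwise stabilizer of the axis is trivial. So $E(h)=\langle h\rangle$.

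The complement of the curve $y$ has fundamental group freely generated by $y$ and $[x,y]$. Their images are $h$ and $z$. Neither $t^{-1}z^it$ nor $t\,bz^ib^{-1}\,t^{-1}$ is a pinch when $i\ne0$. By Britton's lemma, $h$ and $z$ freely generate a free group.

Proposition 5.2 shows that $\rho^t$ is good. Now apply Lemma 5.1. ∎

**Lemma 6.4.** *Let $\Sigma$ be planar, with $k\ge4$ boundary components. Suppose that some curve $c$ has admissible image under $\rho$, and that both its sides have non-abelian image. Then $\rho$ is good.*

*Proof.* We argue by induction on $k$, for all groups at once. Write $E(\rho(c))=E=\langle e\rangle$ and $\rho(c)=e^d$. Choose standard boundary generators of $\pi$, with images $a_1,\dots,a_p,b_1,\dots,b_l$, such that
$$a_1\cdots a_p=e^d=(b_1\cdots b_l)^{-1},\qquad p\ge l\ge2.$$

We may change the generators within either block by the Hurwitz moves $(x,y)\mapsto(y,x^y)$ and $(x,y)\mapsto(xyx^{-1},x)$. In every resulting system, a product of between $2$ and $k-2$ consecutive generators is represented by a curve.

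**Preparing the generators.** Each block has an entry outside $E$. An entry in $E$ leaves $E$ when it is conjugated by a neighbour outside $E$. So we may assume that all entries lie outside $E$.

If $k=4$, put $g=a_2$.

If $k\ge5$, then $p\ge3$. Let $x,y,z$ be the last three entries of the first block. The products $xy$, $xz$ and $yz$ cannot all lie in $E$, since otherwise $y^2=(yz)(xz)^{-1}(xy)\in E$. Choose a pair whose product lies outside $E$, and move it, unchanged, to the end of the block. Then $a_p\notin E$ and $g:=a_{p-1}a_p\notin E$.

**Finding a curve without symmetry.** Twist along $c$. Up to conjugation, $\rho^t$ keeps the $a_i$ and replaces each $b_j$ by $b_j^t$. Consider the two elements
$$b=b_l\qquad\text{and}\qquad b=b_1\cdots b_{l-1}=e^{-d}b_l^{-1}.$$
Both lie outside $E$. We claim that for at least one of them, the element $h=gb^t$ satisfies $E(h)=\langle h\rangle$ in $H$.

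The axis of $h$ passes through $t^{-1}o$, $o$ and $gt^{-1}o$. The element $h$ translates it by two steps, and the labels alternate between $\kappa$ and $-\kappa$. The group $E(h)$ acts faithfully on the axis, and the labels show that its translations are the powers of $h$.

Suppose that $E(h)\ne\langle h\rangle$. Then $E(h)$ contains a reflection. No step can be reversed, so after multiplying by a power of $h$ we obtain a reflection $\varepsilon$ fixing $o$.

This reflection exchanges the two edges of the axis at $o$. Hence $\varepsilon=ge^{-i}$ for some $i$. The element $\varepsilon^{-1}h=(e^ib)^t$ is also a reflection. Thus $ge^{-i}$ and $e^ib$ are both involutions.

By malnormality, no involution inverts a nontrivial power of $e$. So each left coset of $E$ contains at most one involution. In particular, $i$ is determined by $g$.

If both choices of $b$ fail, then $\varepsilon'=e^ib_l$ and $e^{i-d}b_l^{-1}=e^{i-d}\varepsilon'e^i$ are involutions. The second is conjugate to $\varepsilon'e^{2i-d}$, so $d=2i$. Then $\rho(c)$ is a square and $G$ has an involution, contrary to admissibility. This proves the claim.

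If the successful choice is $b_l$, move this entry, unchanged, to the front of its block. In either case we now have $b=b_1\cdots b_j$ for some $j$ with $1\le j<l$, and $b_1\notin E$. If $l=2$, then also $b_2=b_1^{-1}e^{-d}\notin E$. By Britton's lemma, $a_p$ and $b_1^t$ freely generate a free group.

**The case $k=4$.** The curve with image $h=a_2b_1^t$ cuts $\Sigma$ into two pairs of pants. Their images $\langle a_2,b_1^t\rangle$ and $\langle b_2^t,a_1\rangle$ are freely generated by the displayed elements. By Proposition 5.2, $\rho^t$ is good.

**The case $k\ge5$.** Remove boundary collars and the pair of pants corresponding to $a_p,b_1$. The remaining surface $\Sigma'$ has $k-1$ boundary components, all with images of infinite order.

The element $h=a_{p-1}(a_pb_1^t)b_2^t\cdots b_j^t$ is the image of a curve of $\Sigma'$, and it is admissible. The images of the two sides of this curve contain $h$ together with $a_{p-1}$ and $a_1$ respectively. These last two elements are nontrivial and fix $o$, so they do not lie in $E(h)$. Both images are therefore non-abelian.

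By induction, $\rho^t|_{\Sigma'}$ is good. By Lemma 6.2, $\rho^t$ is good.

In both cases $\kappa$ was arbitrary, so Lemma 5.1 shows that $\rho$ is good. ∎

**Proof of Theorem A.** We first show that $\rho$ is good. For $S=[x,y]c_1$ this is Lemma 6.3.

Let $k\ge4$. The surface $\Sigma$ contains a planar subsurface $\Sigma'$ with standard boundary generators $r_1,\dots,r_k$, whose complement consists of annuli and Möbius bands. The solution $\rho$ is injective on their fundamental groups, because every $\rho(r_i)$ has infinite order. By Lemma 6.4, $\rho|_{\Sigma'}$ is good. By Lemma 6.2, so is $\rho$.

The lifting statement now follows from Lemma 2.1(2). Since $G_S$ is smooth over $G$, Lemma 2.2 gives (IFT). ∎

**Proof of Theorem B.** Each $G_{i+1}$ is smooth over $G_i$, by the preceding proof or by Proposition 4.1. Apply Lemmas 2.1(3) and 2.2. ∎

## 7. Sharpness and examples

**Proof of Theorem C.** Regularity implies (IFT) by Theorem A. For the converse, let $b$ bound the orders of the finite subgroups of $G$, and put $N=(b!)^2$. Every torsion element $g$ satisfies $g^N=1$.

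If $g$ has infinite order, then $\langle g^N\rangle$ is normal in $E(g)$. To see this, note that $g$ lies in a subgroup $F\rtimes\langle e\rangle$ of index at most two in $E(g)$, with $F$ finite. The element $e^{b!}$ centralizes $F$, so $(fe^i)^N=e^{iN}$ for all $f\in F$. Conjugation by an element of $E(g)$ preserves $|i|$.

Put $c=r_1r_2$ if $k\ge4$, and $c=x$ if $S=[x,y]c_1$. Let $\psi(X)$ be the disjunction of the following existential conditions:

* $r_i^N=1$ for some $i$, or $c^N=1$;
* $c$ is a square;
* some $v\ne1$ satisfies $v^N=1$ and $(c^N)^v=c^{\pm N}$;
* when $k\ge4$: $[r_1,r_2]=1$ or $[r_3,r_4]=1$.

The element $c$ is represented by a curve. By Lemma 6.1, $\psi(X)$ is false in $G_S$. So (IFT) gives a solution $\rho$ in $G$ at which $\psi$ is false.

At this solution, every $\rho(r_i)$ has infinite order, and $\rho(c)$ is loxodromic and is not a square. The group $E(\rho(c))$ is torsion-free, hence cyclic. When $k\ge4$, both sides of $c$ have non-abelian image. Thus $\rho$ is regular. ∎

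**Example 7.1.** Let $G=\langle s_1,s_2,s_3\mid s_1^2,s_2^2,s_3^2\rangle$, and put $a=s_1s_2$ and $b=s_1s_3$. This group is virtually free and has no nontrivial finite normal subgroup. The equation $[x,y]=[a,b]$ has a solution generating a free group of rank two. Nevertheless, (IFT) fails for it.

Realize $G$ as a lattice in $\mathrm{PSL}_2(\mathbb R)$ of signature $(2,2,2,\infty)$, with $[a,b]=(s_2s_1s_3)^2$ parabolic. Any solution has $\operatorname{tr}[x,y]=\pm2$. Trace $2$ would place $x$ and $y$ in the cyclic stabilizer of the cusp, which is impossible.

So the trace is $-2$. By Fricke's classical criterion, $x$ and $y$ freely generate a once-punctured torus group. Comparing areas shows that this subgroup has index two. It is therefore $\langle a,b\rangle$, the only torsion-free subgroup of index two.

Conjugation by $s_1$ inverts $a$ and $b$. Since $\mathrm{Out}(F_2)=\mathrm{GL}_2(\mathbb Z)$, it sends $x$ to a conjugate of $x^{-1}$. Thus $\exists v\,(x^v=x^{-1})$ holds at every solution in $G$. By Lemma 6.1, it fails in $G_S$.

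**Proposition 7.2.** *Let $G$ be acylindrically hyperbolic with no nontrivial finite normal subgroup. Let $c_1,\dots,c_m$ be elements of infinite order whose product lies in $[G,G]$. Then the orientable standard word with these coefficients is regular for all sufficiently large $n$.*

*Proof.* By [DGO, Theorem 2.24], $G$ contains a hyperbolically embedded free group $F(a,b)$. Put $c=[a,b]$. The subgroup $\langle c\rangle$ is hyperbolically embedded in $F(a,b)$, and hence in $G$, so it is almost malnormal [DGO, Propositions 4.35 and 4.33]. By [O, Theorem 1.4], $c$ is loxodromic. Thus $E(c)=\langle c\rangle$, and $c$ is admissible.

If $g\notin E(c)$, then $g$ moves the pair of fixed points of $c$ to a disjoint pair, so $gc^j$ is loxodromic for large $j$. Hence the elements of infinite order generate $G$. They form a conjugation-invariant set. So every element of $[G,G]$ is a product of commutators of elements of infinite order.

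Assign the values $(a,b)$ and $(b,a)$ to the first two pairs $(x_i,y_i)$, and put all $z_j=1$. Use further pairs to write $(c_1\cdots c_m)^{-1}$ as a product of commutators of elements of infinite order. Assign $(a,1)$ to any remaining pairs. This solution is regular, with $j=2$. ∎
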